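# Periodic EZ–Twists over an Arbitrary Base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horja attached an automorphism of the derived category of a smooth variety $X$ to each $EZ$–spherical object on a subvariety $E\subset X$ fibred over $Z$. We drop the spherical condition, the smoothness of $E$ and $Z$, and the flatness of the fibration, and we determine all automorphisms that can be assembled from the diagonal and Horja's kernels. For a simple family that is invariant under the canonical bundle, with $\dim Z\le\dim X-2$, they form a trivial or infinite cyclic group, and a pointwise condition decides which. For flat families of sheaves with $\dim Z\le \dim X-3$ we also give a numerical form of this condition.

## 1. Introduction

Fix a smooth quasi-projective variety $X$ of dimension $n$ over an algebraically closed field $\Bbbk$, and a diagram
$$Z\ \overset{q}{\longleftarrow}\ E\ \overset{i}{\hookrightarrow}\ X .$$
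Here $i$ is a closed embedding, $q$ is proper, and $Z$ is a connected quasi-projective scheme with $\dim Z\le n-2$. The schemes $E$ and $Z$ may be singular or non-reduced, and $q$ need not be flat. Let $\mathcal E$ be a bounded coherent complex on $E$ of finite Tor-dimension over $Z$. It defines a functor and a family of objects on $X$,
$$F(G)=i_*(\mathcal E\otimes q^*G),\qquad \mathcal F_z=F(\mathcal O_z).$$
Two assumptions are in force throughout.

**(A)** For each closed point $z$, the map $\operatorname{Ext}^j(\mathcal O_z,\mathcal O_z)\to\operatorname{Ext}^j(\mathcal F_z,\mathcal F_z)$ is bijective for $j\le0$ and injective for $j=1$.

**(B)** $\mathcal E\otimes i^*\omega_X\cong\mathcal E\otimes q^*\Theta$ for some invertible sheaf $\Theta$ on $Z$.

Condition (A) holds for every $Z$-flat sheaf with simple fibres. Condition (B) follows from the standing assumption of [Ho] that $\omega_X|_E$ is pulled back from $Z$.

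Horja [Ho] takes $E$ and $Z$ smooth and $q$ flat of relative dimension $k$, with $E$ of codimension $d$ and normal bundle $\nu$. For $d>0$ he calls $\mathcal E$ *$EZ$–spherical* if
$$Rq_*R\mathcal Hom(\mathcal E,\mathcal E)\cong\mathcal O_Z,\qquad Rq_*R\mathcal Hom(\mathcal E,\mathcal E\otimes\Lambda^c\nu)=0\quad(0<c<d).$$
His theorem says that a single cone, formed from the diagonal and a kernel on $E\times_ZE$, is then invertible.

We allow any finite number of cones, and we allow his kernel to be tensored with complexes from $Z$. The invertible kernels obtained in this way form a group $\operatorname{Tw}(\mathcal E)$. Theorem 2.9 says that this group is trivial or infinite cyclic. It is infinite cyclic exactly when, near each $z$, some object $\mathcal U$ built from the family satisfies
$$\dim\operatorname{Ext}^*(\mathcal U,\mathcal F_z)=2 .$$
Horja's case is $\mathcal U=i_*\mathcal E$. For flat sheaves, Theorem 2.10 converts this into two conditions: the family deforms beyond $Z$ only to bounded order, and a sequence of Betti numbers is bounded at each point.

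Horja's theorem is a relative version of the twist of Seidel and Thomas [ST]. Anno and Logvinenko [AL1], using their theory of spherical functors [AL2], characterized the orthogonal families that are spherical. That result concerns a single cone. Two cones give the $\mathbb P$-twists [HT], whose relative versions [Add, Ca, ADM, AL3] require a global structure on the adjunction monad. More cones occur in the twists by deformation algebras [To, DW1, DW2, Ka]. Every automorphism is the twist of some spherical functor [Se], so that notion alone does not decide whether a given family produces an automorphism.

The idea that periodicity yields twists is due to Grant [Gr], for symmetric algebras. It builds on the theorem of Green, Snashall and Solberg [GSS] that periodic simple modules force twisted periodicity of the diagonal bimodule. Truncations of derived quotient algebras were used to describe twists by Booth [Bo] and, assuming a normal periodicity element, by Zhang [Zh].

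The contribution of this note is a necessary and sufficient condition over a base of positive dimension. There $q$ need not extend to a neighbourhood of $E$, so the problem is not $\mathcal O_Z$-linear, and the deformation algebras are infinite-dimensional. We handle the first difficulty by truncating the diagonal itself, and the second by testing against a germ transverse to the family.

We prove the numerical criterion only for flat sheaves with $\dim Z\le n-3$. We do not know whether it holds for all complexes, or when $\dim Z=n-2$. The cases $d+k\le1$ of Horja's theorem lie outside our range; see Remark 2.11.

### 1.1 Notation and standard facts

From now on all functors are derived and all points are closed. We write $\mathrm D(W)$ for the bounded coherent derived category and $\mathrm D_{qc}(W)$ for the unbounded quasi-coherent one. Cones and homotopy colimits are formed in the usual enhancements, and $\operatorname{fib}=\operatorname{Cone}[-1]$. Grothendieck–Serre duality is denoted by $\mathbb D$, the dual of a perfect complex by $P^\vee$, and the injective hull of $\mathcal O_z$ by $I_z$. Put $E_z=q^{-1}(z)$.

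Let $\mathcal C$ and $\mathcal C_z$ be the thick subcategories of $\mathrm D(X)$ generated by $F(\mathrm D(Z))$ and by $\mathcal F_z$. Let $\widehat{\mathcal C}_z\subset \mathrm D_{qc}(X)$ be the localizing subcategory generated by $\mathcal F_z$. For $U\subset Z$ open, the data restrict to $X_U=X\setminus q^{-1}(Z\setminus U)$ and give a category $\mathcal C_U$.

We use standard duality theory ([Il]; see also [AL1, §2]). The complex $\mathcal E'=\mathcal Hom(\mathcal E,q^!\mathcal O_Z)$ is bounded and of finite Tor-dimension over $Z$, and $\mathcal E''\cong\mathcal E$. Primes mark constructions made from $\mathcal E'$. The functor $F$ has a right adjoint $R$, and a left adjoint $L=q_*(\mathcal E'\otimes i^*-)$ which takes $\mathrm D(X)$ to perfect complexes. Both adjoints commute with direct sums and take objects supported on $E_z$ to objects supported at $z$. Moreover
$$\mathbb D F\cong F'\mathbb D,\qquad L(P^\vee)\cong(L'P)^\vee. \tag{1.1}$$
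Hence $\mathcal E'$ satisfies (A) and (B). By the Künneth formula so does $\mathcal E'\boxtimes\mathcal E$, on $E\times E\subset X\times X$ over $Z\times Z$. We denote its functors by $\mathbb F$ and $\mathbb L$.

Serre duality and (B) give
$$\operatorname{Ext}^j(P,\mathcal F_z)\cong\operatorname{Ext}^{n-j}(\mathcal F_z,P)^*\qquad(P\in\mathrm D_{qc}(X)). \tag{1.2}$$
For $P\in\mathrm D(X)$, Nakayama's lemma gives
$$LP\text{ lies in degrees}\le-m\iff\operatorname{Ext}^{j}(P,\mathcal F_z)=0\text{ for all }j<m\text{ and all }z. \tag{1.3}$$
In particular, an object $P\in\mathcal C$ with $\operatorname{Ext}^*(\mathcal F_z,P)=0$ for all $z$ has $LP=0$, and is therefore zero. Finally, a complex $N$ supported at $z$ lies in degrees $\ge0$ if and only if $\operatorname{Ext}^{<0}(\mathcal O_z,N)=0$.

## 2. Main Results

### 2.1 $EZ$–periodic objects

**Definition 2.1.** Let $m\ge-1$. A *witness of type $m$* at $z$ is an object $\mathcal U\in\mathcal C_U$, for some open $U\ni z$, such that $\operatorname{Ext}^*(\mathcal U,\mathcal F_z)\cong\Bbbk\oplus\Bbbk[-m-1]$ up to shift. We call $\mathcal E$ **$EZ$–periodic** if every point of $Z$ has a witness.

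By (1.1) and (1.2), $\mathbb D\mathcal U$ is then a witness of the same type for $\mathcal E'$.

**Definition 2.2.** An object has *height $\le h$* if it is an iterated extension of $h$ objects $F(G)$, with $G$ quasi-coherent sheaves. We call $\mathcal E$ **isolated** if there is an $h$ such that, for every $z$, all iterated extensions of copies of $\mathcal F_z$ have height $\le h$.

Informally, the noncommutative deformations of the $\mathcal F_z$ leave $Z$ only to bounded order.

**Remark 2.3.** Condition (A) says that the cone of the unit $\mathcal O_z\to R\mathcal F_z$ lies in degrees $\ge1$. Equivalently, $\operatorname{Ext}^j(i_*\mathcal E,\mathcal F_z)$ is zero for $j<0$ and one-dimensional for $j=0$.

### 2.2 Truncations and kernels

The compact objects $F(G)$, with $G$ a coherent sheaf, generate a t-structure $(\mathsf P^{\le0},\mathsf P^{\ge0})$ on $\mathrm D_{qc}(X)$ [AJS]. An object $P$ lies in $\mathsf P^{\ge0}$ exactly when $RP$ lies in degrees $\ge0$. Both halves are closed under direct sums and sequential homotopy colimits, so the truncations commute with these operations. The symbols $\tau$ and $\mathcal H^j$ always refer to this t-structure, and $H^j$ denotes cohomology sheaves on $Z$.

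**Lemma 2.4.**

*i) For a coherent sheaf $G$, the cone of $LFG\to G$ lies in degrees $\le-2$. The functor $F$ is t-exact, and $H^0RF$ is the identity on quasi-coherent sheaves.*

*ii) For $H\neq0$ in the heart, $F(H^0RH)$ is a non-zero subobject of $H$. Every subobject of $F(G)$ is $F(G_1)$ for a subsheaf $G_1\subset G$. Thus subobjects, quotients and direct sums of objects of height $\le h$ have height $\le h$.*

*iii) The category $\mathcal C$ (respectively $\mathcal C_z$) consists of the bounded objects whose cohomology objects have finite filtrations with factors $F(G)$, $G$ coherent (respectively with factors $\mathcal F_z$). If $P\in\mathcal C$ and $LP$ lies in degrees $\le0$, then $P\in\mathsf P^{\le0}$.*

*iv) An object $P$ supported on $E_z$ lies in $\mathsf P^{\ge0}$ if and only if $\operatorname{Ext}^{<0}(\mathcal F_z,P)=0$. The truncations of any object supported on $E_z$ agree with those for the t-structure generated by $\mathcal F_z$ alone.*

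*Proof.* i) By Remark 2.3, the map $\operatorname{Ext}^j(G,\mathcal O_z)\to\operatorname{Ext}^j(LFG,\mathcal O_z)$ is bijective for $j\le0$ and injective for $j=1$. Nakayama's lemma gives the first claim. Consequently $\operatorname{Ext}^j(G,G_1)\cong\operatorname{Ext}^j(FG,FG_1)$ for $j\le0$ and every quasi-coherent sheaf $G_1$. This gives the rest.

ii) The functor $R^0=H^0R$ is left exact on the heart and kills no non-zero object. By i) it kills the kernel of $FR^0H\to H$, which proves the first claim. Now let $H\subset FG$ and $G_1=R^0H$. Write $R^0(H/FG_1)=G_2/G_1$ with $G_2\subset G$. Then $FG_2\subset H$, so $G_2=G_1$ and $H=FG_1$.

iii) By ii), the objects described form thick subcategories, and they contain the generators. For the last claim, the top cohomology object of $P$ maps onto some non-zero $F(G)$.

iv) The first claim holds because $RP$ is supported at $z$. It shows that a truncation triangle of $P$ for the t-structure generated by $\mathcal F_z$ is also one for ours. $\square$

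The next construction is the familiar one for simple modules over positive dg algebras; compare [KN].

**Lemma 2.5.** *There is an object $J=J_z$, a homotopy colimit of objects of $\mathcal C_z\cap\mathsf P^{\ge0}$, such that $\operatorname{Ext}^*(\mathcal F_z,J)=\Bbbk$ in degree $0$. It has the following properties.*

*i) $RJ\cong I_z$. For $P\in\mathcal C_z$, the dimension of $\operatorname{Ext}^{j}(P,J)$ is the length of $\mathcal H^{-j}P$.*

*ii) If $\operatorname{Ext}^*(\mathcal F_z,P)=\Bbbk^s$ in degree $0$, some morphism $J^s\to P$ is bijective on $\operatorname{Ext}^*(\mathcal F_z,-)$. It is an isomorphism if $P\in\widehat{\mathcal C}_z$.*

*iii) If $M\in\widehat{\mathcal C}_z\cap\mathsf P^{\ge0}$ and $\operatorname{Hom}(\mathcal F_z,M)=\Bbbk$, some morphism $M\to J$ is bijective on $\operatorname{Hom}(\mathcal F_z,-)$.*

*iv) If $H$ has finite height, then $\operatorname{Ext}^1(H,J)=0$. If moreover $H$ is supported on $E_z$ and $s=\dim\operatorname{Hom}(\mathcal F_z,H)$ is finite, then $H$ embeds in $(\mathcal H^0J)^s$.*

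*Proof.* For $M$ as in iii), put $M_0=M$ and
$$M_{t+1}=\operatorname{Cone}\Big(\bigoplus_{j\ge1}\operatorname{Ext}^j(\mathcal F_z,M_t)\otimes\mathcal F_z[-j]\to M_t\Big).$$
By (A), the map $M_t\to M_{t+1}$ is bijective on $\operatorname{Ext}^j(\mathcal F_z,-)$ for $j\le0$ and zero for $j\ge1$. Define $J$ as the homotopy colimit for $M=\mathcal F_z$.

The minimal injective resolution of $RJ$ is then $I_z$, and the rest of i) follows by dévissage. In ii), each morphism $\mathcal F_z\to P$ extends over all the cones, and so to $J$. Applying ii) to the homotopy colimit for a general $M$ gives iii).

The vanishing in iv) follows from the injectivity of $I_z$. It lets us extend $\mathcal F_z^s\to(\mathcal H^0J)^s$ along $\mathcal F_z^s\subset H$. The kernel of the extension receives no non-zero map from $\mathcal F_z$, so it is zero. $\square$

Call $m\ge1$ a **period** at $z$ if $\tau_{\ge m}J_z\cong J_z[-m]$. A sum of periods is a period.

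**Lemma 2.6.** *If there is a witness of type $m$ at $z$, then $m\ge n-\dim Z-1\ge 1$, and $m$ is a period at every point near $z$. An $EZ$–periodic object is isolated.*

*Proof.* Shift $\mathcal U$ so that $\operatorname{Ext}^*(\mathcal U,\mathcal F_z)$ lies in degrees $0$ and $m+1$. After shrinking $U$, the complex $L\mathcal U$ lies in degrees $\le0$, so $\mathcal U\in\mathsf P^{\le0}$.

Take local cohomology and put $M=\Gamma_{E_z}\mathcal U[n-m-1]$. Since $\Gamma_{E_z}FG=F\Gamma_zG$, the object $M$ lies in $\widehat{\mathcal C}_z$ and in $\mathsf P^{\le \dim Z-n+m+1}\subset\mathsf P^{\le m-1}$. By (1.2), $\operatorname{Ext}^*(\mathcal F_z,M)=\Bbbk\oplus\Bbbk[-m-1]$. So $M$ is a non-zero object of $\mathsf P^{\ge0}$, which gives the inequality. The cone of the morphism $M\to J$ of Lemma 2.5 iii) is $J[-m]$, by Lemma 2.5 ii). Hence $\tau_{\ge m}J\cong J[-m]$.

As $m\ge1$, we may shrink $U$ until $L\mathcal U\cong\mathcal O\oplus\mathcal O[m+1]$. Then $\mathcal U$ is a witness at each $w\in U$, with $\operatorname{Hom}(\mathcal U,\mathcal F_w)\ne0$ and $\operatorname{Ext}^1(\mathcal U,\mathcal F_w)=0$. Every iterated extension of copies of $\mathcal F_w$ is therefore a quotient of a sum of copies of $\mathcal H^0\mathcal U$, which has finite height. Finitely many such $U$ cover $Z$. $\square$

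**Lemma 2.7.** *Let $\mathcal E$ be isolated, with constant $h$.*

*i) Each $\mathcal H^0J_z$ has height $\le h$. The objects $\mathcal E'$ and $\mathcal E'\boxtimes\mathcal E$ are isolated.*

*ii) For $P\in\mathrm D(X)$ and $m\in\mathbb Z$ there is a triangle $P^-\to P\to P^+$ in which $LP^-$ lies in degrees $\le-m$ and $P^+$ is an iterated extension of objects $F(G)[a]$. Here $a<m$, and the $G$ are coherent sheaves supported on $\operatorname{Supp}LP$.*

*iii) Let $P$ be supported on $E_z$, with $\operatorname{Ext}^*(\mathcal F_z,P)$ finite-dimensional. Then each $\operatorname{Ext}^*(\mathcal F_z,\tau_{\ge j}P)$ is finite-dimensional and each $\mathcal H^jP$ has finite height. If $\operatorname{Ext}^*(i_*\mathcal E,P)$ is also finite-dimensional, each $\mathcal H^jP$ has finite length.*

*Proof.* i) By construction $\mathcal H^0J_z$ is a quotient of a sum of iterated extensions of copies of $\mathcal F_z$, so it has height $\le h$. The claim for $\mathcal E'$ follows from (1.1), because $\mathbb D$ preserves sheaves of finite length. By the Künneth formula and Lemma 2.5 ii), the object $J$ for $\mathcal E'\boxtimes\mathcal E$ at $(z,w)$ is $J'_z\boxtimes J_w$. Its $\mathcal H^0$ is $\mathcal H^0J'_z\boxtimes\mathcal H^0J_w$, which has height $\le h^2$. Now apply Lemma 2.5 iv).

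ii) By shifting and induction, it suffices to treat the case where $m=1$ and $LP$ lies in degrees $\le0$. Put
$$P_0=P,\qquad N_t=H^0(LP_t),\qquad P_{t+1}=\operatorname{fib}(P_t\to FN_t).$$
By Lemma 2.4 i), every $LP_t$ lies in degrees $\le0$. A morphism from $P_t$ to $F(G)$, with $G$ a sheaf, factors through $FN_t$. Hence any morphism from $P$ to an object of height $\le h$ vanishes on $P_h$.

We claim that $N_h=0$, so that $P^-=P_h$ works. If not, choose a non-zero map $N_h\to I_z$ for some $z$. The cone $H$ of $P_{h+1}\to P$ has finite height and contains $FN_h$. By Lemma 2.5 iv), the map $FN_h\to FI_z\subset\mathcal H^0J_z$ extends to $H$. The resulting morphism $P\to\mathcal H^0J_z$ restricts on $P_h$ to the composite
$$P_h\to FI_z\to\mathcal H^0J_z .$$
The first arrow is non-zero by adjunction, and $\operatorname{Ext}^{-1}(P_h,\mathcal H^0J_z/FI_z)=0$. So the composite is non-zero, contrary to i).

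iii) We may assume $P\in\mathsf P^{\ge0}$. Put $H=\mathcal H^0P$ and $G=H^0RP$. The module $G$ is supported at $z$ and has finite-dimensional socle, so it is Artinian. As $L\mathcal F_z$ is perfect with cohomology of finite length, $\operatorname{Ext}^*(\mathcal F_z,FG)$ is finite-dimensional. Thus the cone of $FG\to P$ satisfies the same hypothesis as $P$, and its $\mathcal H^0$ is $H/FG$. Under the extra hypothesis, $G$ has finite length and that hypothesis also passes to the cone.

Repeating this step gives subobjects $H_1\subset H_2\subset\cdots$ of $H$, where $H_t$ contains every subobject of height $\le t$. By Lemma 2.5 iv) and part i), $H_{h+1}$ has height $\le h$. So $H_{h+1}=H_h$, and $H=H_h$ by Lemma 2.4 ii). We thus reach $\tau_{\ge1}P$ after $h$ steps, and we continue by induction. $\square$

We turn to kernels $\mathcal K\in\mathrm D(X\times X)$ with support proper over both factors. Write $\mathcal K(P)=p_{2*}(\mathcal K\otimes p_1^*P)$, write $\star$ for composition, and write $\mathcal K^t$ for the transpose. The right adjoint has kernel $\mathcal K^R=(\mathcal K^\vee\otimes p_1^*\omega_X[n])^t$. On $\mathrm D(X)$ it equals $\mathbb D\mathcal K^t\mathbb D$, and the left adjoint is $\omega_X^{-1}\otimes\mathcal K^R(\omega_X\otimes-)$. Duality also gives
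$$\operatorname{Ext}^*(\mathcal K,\mathcal F'_z\boxtimes\mathcal F_w)\cong\operatorname{Ext}^*(\mathcal K(\mathcal F_z),\mathcal F_w). \tag{2.1}$$

For $G\in\mathrm D(Z)$ put $K(G)=\mathbb F(\Delta_*G)$. This is the kernel of $P\mapsto F(G\otimes LP)$. In Horja's setting, $K(\mathcal O_Z)$ and $K(\theta[-d-k])$ are his kernels $\mathcal{LE}$ and $\mathcal{RE}$. Let $\mathcal B\subset\mathrm D(X\times X)$ be the thick subcategory generated by all $K(G)$. It has four properties.

- By Lemma 2.4 for $\mathcal E'\boxtimes\mathcal E$, it is closed under truncation, and its cohomology objects are filtered by objects $K(G)$ with $G$ a coherent sheaf.
- It is closed under $\star$, because the kernel $\mathbb L\mathcal O_\Delta$ of $LF$ is perfect and supported on the diagonal of $Z\times Z$.
- It is closed under $\mathcal K\mapsto\mathcal K^R$, by (1.1) and (B).
- Its objects send $\mathrm D(X)$ into $\mathcal C$, and $\mathcal C_z$ into $\mathcal C_z$.

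**Definition 2.8.** Let $\operatorname{Tw}(\mathcal E)$ be the set of isomorphism classes of kernels that become isomorphic to $\mathcal O_\Delta$ in $\mathrm D(X\times X)/\mathcal B$ and that induce automorphisms of $\mathrm D(X)$.

Such kernels are supported on $\Delta\cup(E\times_ZE)$. Our first result classifies them.

**Theorem 2.9.** *Assume (A), (B) and $\dim Z\le n-2$.*

*i) $\operatorname{Tw}(\mathcal E)$ is a group under $\star$. Each element $\mathcal T$ satisfies $\mathcal T(\mathcal F_z)\cong\mathcal F_z[\deg\mathcal T]$ for an integer $\deg \mathcal T$ independent of $z$, and $\deg:\operatorname{Tw}(\mathcal E)\to\mathbb Z$ is an injective homomorphism.*

*ii) $\operatorname{Tw}(\mathcal E)$ is infinite cyclic if $\mathcal E$ is $EZ$–periodic, and trivial otherwise.*

*iii) An integer $m>0$ is the degree of an element of $\operatorname{Tw}(\mathcal E)$ if and only if every point has a witness of type $m$.*

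For the second result, let $\mathcal E$ be a sheaf flat over $Z$. Fix $z$, and put $e=\dim\mathcal O_{Z,z}$ and $r=n-e$. Choose

- a point $x\in X$ at which the sheaf $\mathcal F_z$ is non-zero and Cohen–Macaulay;
- a system of parameters $\mathbf s$ in $\mathcal O_{X,x}$ for the stalk of $\mathcal F_z$;
- lifts $t_1,\dots,t_e\in\mathcal O_{X,x}$ of the pull-back to $E$ of a system of parameters of $\mathcal O_{Z,z}$.

Let $I_x$ be the injective hull of $\mathcal O_x$ on $X$. Form the Matlis duals of Koszul complexes
$$V_a=\operatorname{Hom}\big(\operatorname{Kos}(\mathbf s,t_1,\dots,t_a),I_x\big),\qquad V=V_e,$$
and define the **Betti numbers**
$$\beta_j(z)=\operatorname{length}\mathcal H^j(V).$$
They count the copies of $\mathcal F_z[-j]$ in a minimal approximation of the transverse germ $\{\mathbf s=t=0\}$.

**Theorem 2.10.** *Let $\mathcal E$ be a $Z$-flat sheaf satisfying (A) and (B), and let $\dim Z\le n-3$. For any choices as above, the following are equivalent.*

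*a) $\operatorname{Tw}(\mathcal E)$ is non-trivial.*

*b) $\mathcal E$ is isolated, and for each $z$ the sequence $(\beta_j(z))_{j\ge0}$ is bounded.*

*c) $\mathcal E$ is isolated, and for each $z$ this sequence contains $n-\dim\mathcal O_{Z,z}-2$ consecutive zeros.*

**Remark 2.11.** The bound $\dim Z\le n-2$ is needed in Theorem 2.9 i). For a divisor $E=Z$, Horja's automorphism is $\otimes\,\mathcal O_X(-E)$, which has degree $0$ and is usually non-trivial.

### 2.3 Proof of Theorem 2.9

**Proposition 2.12.** *Part i) of the theorem holds. If $\deg\mathcal T>0$, there is a morphism $\mathcal T\to\mathcal O_\Delta$ with cone in $\mathcal B$.*

*Proof.* The object $P=\mathcal T(\mathcal F_z)$ lies in $\mathcal C_z$. Let $a\le b$ be the extreme degrees of its cohomology objects. A surjection $\mathcal H^bP\to\mathcal F_z$ and an injection $\mathcal F_z\to\mathcal H^aP$ give a non-zero composite $P\to\mathcal F_z[-b]\to P[a-b]$. Since $P$ has the same self-extensions as $\mathcal F_z$, we get $a=b$ and $P\cong\mathcal F_z[m_z]$ for some $m_z$.

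By (2.1) and (1.2), the extreme degrees of $\operatorname{Ext}^*(\mathbb L\mathcal T,\mathcal O_{(z,z)})$ are $m_z$ and $m_z+n$. By semicontinuity, the intervals $[m_w,m_w+n]$ for $w$ near $z$ lie inside $[m_z,m_z+n]$. So $m_z$ is constant on $Z$.

Now let $\mathcal S,\mathcal T\in\operatorname{Tw}(\mathcal E)$ have degrees $s\ge t$. We claim that
$$\operatorname{Hom}(\mathcal S,\mathcal T)\longrightarrow\operatorname{Hom}_{\mathrm D(X\times X)/\mathcal B}(\mathcal S,\mathcal T)\quad\text{is bijective.} \tag{2.2}$$
The right side is the colimit of $\operatorname{Hom}(W,\mathcal T)$ over triangles $W\to\mathcal S\to B$ with $B\in\mathcal B$. By (2.1) and (1.3), $\mathbb L\mathcal S$ lies in degrees $\le-s$. So $\mathcal S\to B$ factors through $\tau_{\le-s}B$, and we may restrict to $B\in\mathsf P^{\le-s}$. It then suffices to show that $\operatorname{Ext}^j(K(G),\mathcal T)=0$ for coherent sheaves $G$ and $j\le1-t$.

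Put $N=\mathbb L'\mathbb D\mathcal T$. By (1.1), (1.2) and (2.1),
$$\operatorname{Ext}^j(N,\mathcal O_{(z,w)})\cong\operatorname{Ext}^j(\mathcal F'_z\boxtimes\mathcal F_w,\mathcal T)\cong\operatorname{Ext}^{2n-j-t}(\mathcal F_z,\mathcal F_w)^*.$$
This vanishes for $j<n-t$, so $N$ lies in degrees $\le t-n$. Since $\mathbb DG$ lies in degrees $\ge-\dim Z$, the group
$$\operatorname{Ext}^j(K(G),\mathcal T)\cong\operatorname{Ext}^j(N,\Delta_*\mathbb DG)$$
vanishes for $j<n-\dim Z-t$. This proves (2.2).

By (2.2), elements of equal degree are isomorphic. The set $\operatorname{Tw}(\mathcal E)$ is closed under $\star$ and under $\mathcal T\mapsto\mathcal T^R$, and degrees add. So $\mathcal T^R$ is inverse to $\mathcal T$, and i) follows. The last assertion is (2.2) with target $\mathcal O_\Delta$. $\square$

The next two propositions concern a single point $z$ and do not assume that $\mathcal T$ is invertible.

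**Proposition 2.13.** *Let $\mathcal T\to\mathcal O_\Delta\to B$ be a triangle with $B\in\mathcal B$. If $\mathcal T(\mathcal F_z)\cong\mathcal F_z[m]$ with $m>0$, there is a witness of type $m$ at $z$.*

*Proof.* We may assume that $Z$ is affine. We first construct objects $P_t\in\mathcal C'$ with $L'P_t\cong\mathcal O_Z\oplus Q_t$, where $Q_t$ lies in degrees $\le-1$. By Lemma 2.4 i) we can start with $P_0=F'\mathcal O_Z$. Let $P_{t+1}$ be the fibre of the morphism $P_t\to F'Q_t$ adjoint to the projection. The octahedral axiom gives a triangle
$$L'P_{t+1}\to\mathcal O_Z\to\operatorname{fib}(L'F'Q_t\to Q_t).$$
Its last term lies in degrees $\le-2$, so the second arrow vanishes. Thus $L'P_{t+1}$ has the required form, and $L'P_{t+1}\to L'P_t$ is the projection onto $\mathcal O_Z$ followed by its inclusion.

Put $C=\operatorname{hocolim}P_t^\vee$. By (1.1), $LC\cong\mathcal O_Z$. Since $\mathcal F_z^\vee\cong\mathcal F'_z[-n]$, the space
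$$\operatorname{Ext}^*(\mathcal F_z,C)=\varinjlim\operatorname{Ext}^*(L'P_t,\mathcal O_z[-n])$$
is one-dimensional.

We have $K(G)(C)\cong FG$ and $B^R\in\mathcal B$, so $\mathcal U=B^R(C)$ lies in $\mathcal C$. Apply $\operatorname{Ext}^*(\mathcal F_z,-)$ to the triangle $\mathcal U\to C\to\mathcal T^R(C)$. The last term contributes $\operatorname{Ext}^*(\mathcal F_z[m],C)$. Hence $\operatorname{Ext}^*(\mathcal F_z,\mathcal U)$ consists of two lines, $m+1$ degrees apart. By (1.2), $\mathcal U$ is a witness. $\square$

Suppose that $\mathcal E$ is isolated and $m\ge1$. Applying Lemma 2.7 ii) to $\mathcal E'\boxtimes\mathcal E$ and $\mathcal O_\Delta$ gives a triangle
$$\mathcal T\to\mathcal O_\Delta\to B,\qquad B\in\mathcal B\cap\mathsf P^{>-m},\qquad\mathbb L\mathcal T\text{ in degrees}\le-m. \tag{2.3}$$

**Proposition 2.14.** *Given any triangle (2.3), if $m$ is a period at $z$, then $\mathcal T(\mathcal F_z)\cong\mathcal F_z[m]$.*

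*Proof.* Consider the triangle $B^R(J)\to J\to\mathcal T^R(J)$, where $J=J_z$. For a coherent sheaf $G$, the object
$$K(G)^R(J)\cong F\mathcal Hom(G,RJ)\cong F\mathcal Hom(G,I_z)$$
lies in the heart. Therefore $B^R(J)\in\mathsf P^{<m}$.

The object $\mathcal T(\mathcal F_z)$ lies in $\mathcal C_z$, and by (2.1) and Lemma 2.4 iii) it lies in $\mathsf P^{\le-m}$. So $\operatorname{Ext}^j(\mathcal F_z,\mathcal T^R(J))=\operatorname{Ext}^j(\mathcal T(\mathcal F_z),J)$ vanishes for $j<m$. This means that $\mathcal T^R(J)\in\mathsf P^{\ge m}$.

It follows that $\mathcal T^R(J)\cong\tau_{\ge m}J\cong J[-m]$. Hence $\operatorname{Ext}^*(\mathcal T(\mathcal F_z),J)=\Bbbk[-m]$, and Lemma 2.5 i) gives the claim. $\square$

*Proof of parts ii) and iii).* If $\operatorname{Tw}(\mathcal E)$ has an element of degree $m>0$, Propositions 2.12 and 2.13 give a witness of type $m$ at every point.

Conversely, let $\mathcal E$ be $EZ$–periodic. By Lemma 2.6 it is isolated, and by quasi-compactness some $m$ is a period at all points. If every point has a witness of type $m$, we may use that $m$. It remains to show that the kernel $\mathcal T$ of (2.3) induces an automorphism.

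By Proposition 2.14, $\mathcal T(\mathcal F_z)\cong\mathcal F_z[m]$ for all $z$. By Proposition 2.13, $\mathcal E$ has witnesses of type $m$ everywhere, and hence so does $\mathcal E'$. Thus $m$ is a period for $\mathcal E'$ at every point. The transpose of (2.3) is a triangle of the same kind for $\mathcal E'$, so $\mathcal T^t(\mathcal F'_z)\cong\mathcal F'_z[m]$. By (B) and the formulas for the adjoints, both adjoints of $\mathcal T$ send $\mathcal F_z$ to $\mathcal F_z[-m]$.

The counit of the left adjunction at $\mathcal F_z$ is therefore a non-zero endomorphism of $\mathcal F_z$, so it is invertible. Consequently $\mathcal T$ is bijective on $\operatorname{Ext}^*(\mathcal F_z,P)$ for every $P\in\mathrm D(X)$.

The functors $\mathcal T$ and $\mathcal T^R$ descend to an adjoint pair on $\mathrm D(X)/\mathcal C$, where $\mathcal T$ is isomorphic to the identity. So the cones of the unit $P\to\mathcal T^R\mathcal T(P)$ and of the counit $\mathcal T\mathcal T^R(P)\to P$ lie in $\mathcal C$. By the previous paragraph, the first cone is right orthogonal to all $\mathcal F_z$, so it is zero. The second cone is then killed by $\mathcal T^R$. It is therefore right orthogonal to all $\mathcal T(\mathcal F_z)=\mathcal F_z[m]$, so it is zero too. $\square$

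### 2.4 Proof of Theorem 2.10

Each of a), b), c) implies that $\mathcal E$ is isolated; for a), use Theorem 2.9 and Lemma 2.6. So we assume this. Fix $z$ and drop it from the notation. Note that $r\ge3$.

The sequence $\mathbf s$ is regular on the stalk of $\mathcal F$ at $x$. Hence $\operatorname{Ext}^*(\mathcal F,V_0)=\Bbbk^\rho$ in degree $0$, for some $\rho\ge1$. There are triangles
$$V_a\to V_{a-1}\xrightarrow{\,t_a\,}V_{a-1}. \tag{2.4}$$
So $\operatorname{Ext}^*(\mathcal F,V_a)$ is finite-dimensional and lies in degrees $[0,a]$, and it is non-zero in degree $0$. The Koszul homology of $(\mathbf s,t)$ on $\mathcal E_x$ has finite length, so $\operatorname{Ext}^*(i_*\mathcal E,V)$ is finite-dimensional. By Lemma 2.7 iii), all $\beta_j$ are finite. Also $\beta_0>0$, and $\beta_j=0$ for $j<0$.

For $a,j\ge0$ put
$$y_a=(\tau_{\ge a}\tau_{\le a+2n}V)[a]\in\mathcal C_z,\qquad J_{(j)}=(\tau_{\ge j}J)[j].$$

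**Lemma 2.15.** *If $0\le s\le r-3$ and $a-j\ge2-r$, then*
$$\dim\operatorname{Hom}(y_a[s],J_{(j)})=\beta_{a+s-j}.$$

*Proof.* Put $b=a+2n$, $u=a+s-j$ and $M=\tau_{\le b}V$. The map $\operatorname{Ext}^p(\mathcal F,M)\to\operatorname{Ext}^p(\mathcal F,V)$ is injective for $p\le b+1$. By (1.2),
$$\operatorname{Ext}^p(M,\mathcal F)=0\qquad\text{for }n-b-1\le p<r.$$
As $LM$ is perfect, the same vanishing holds with $\mathcal F$ replaced by $FG$, for any sheaf $G$ supported at $z$. By Lemma 2.7 iii) it then holds for each $\mathcal H^lJ$.

The groups $\operatorname{Hom}(M[u],\tau_{<j}J)$ and $\operatorname{Ext}^1(M[u],\tau_{<j}J)$ are built from groups $\operatorname{Ext}^p(M,\mathcal H^lJ)$ with $1-a-s\le p\le1-u\le r-1$. They therefore vanish. Since $(\tau_{<a}M)[u]\in\mathsf P^{<j}$, we obtain
$$\operatorname{Hom}(y_a[s],J_{(j)})\cong\operatorname{Hom}(M[u],\tau_{\ge j}J)\cong\operatorname{Hom}(M[u],J).$$
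The last space has dimension $\beta_u$ by Lemma 2.5 i). $\square$

*Proof that a) implies b).* Take a triangle $\mathcal T\to\mathcal O_\Delta\to B$ as in Proposition 2.12, with $\deg\mathcal T=m>0$. The automorphism $\mathcal T[-m]$ fixes $\mathcal F$. By Lemma 2.4 iv) it commutes with the truncations of $V$ and preserves lengths. So $\mathcal H^j\mathcal T(V)$ has length $\beta_{j+m}$.

The object $B(V)$ is built from finitely many objects $F(G\otimes LV)$, so it is bounded above. Hence $\beta_{j+m}=\beta_j$ for large $j$.

*Proof that b) implies c).* Each $y_a$ is an iterated extension of a bounded number of objects $\mathcal F[-l]$ with $0\le l\le2n$. Restrict $a$ to an infinite set $\Sigma$ on which the sequence of shifts is the same.

There are then an affine scheme $Y$ of finite type and an iterated extension $\mathcal Y$ of shifts of $\mathcal F\boxtimes\mathcal O_Y$ such that each $y_a$, $a\in\Sigma$, is the fibre of $\mathcal Y$ at a point $p_a\in Y$. Indeed, suppose this has been done up to the last extension. Represent $R\operatorname{Hom}(\mathcal F[-l]\boxtimes\mathcal O_Y,\mathcal Y)$ by a finite complex of vector bundles on $Y$. Then replace $Y$ by the scheme of $1$-cocycles of that complex, and $\mathcal Y$ by the tautological extension.

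By Lemma 2.7 iii), $\operatorname{Ext}^*(\mathcal F,J_{(j)})$ is finite-dimensional. So $R\operatorname{Hom}(\mathcal Y,J_{(j)}\boxtimes\mathcal O_Y)$ is perfect on $Y$, and
$$W_j=\{p\in Y:\operatorname{Hom}(\mathcal Y_p[s],J_{(j)})\ne0\text{ for some }0\le s\le r-3\}$$
is closed. Since $\beta_{2-r}=\dots=\beta_{-1}=0$, Lemma 2.15 gives $p_a\notin W_{a+r-2}$.

Suppose that $(\beta_j)_{j\ge0}$ has no $r-2$ consecutive zeros. The lemma then gives $p_{a}\in W_j$ whenever $a\ge j$. Let $Y_j$ be the closure of $\{p_a:a\ge j\}$. Then $Y_j\subset W_j$, so $Y_{a+r-2}\subsetneq Y_a$ for every $a\in\Sigma$. This is impossible, because $Y$ is noetherian.

*Proof that c) implies a).* Suppose that $\beta_j=0$ for $m-r+1<j<m$. Here $m\ge r-1$, because $\beta_0>0$. Then $\tau_{<m}V\in\mathcal C_z\cap\mathsf P^{\le m-r+1}$, so $\operatorname{Ext}^p(\mathcal F,\tau_{<m}V)=0$ for $p>m+e+1$. This proves the case $a=e$ of the statement
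$$\mathcal H^{m-1}V_a=0,\qquad\operatorname{Ext}^p(\mathcal F,\tau_{\ge m}V_a)=0\ \text{ for }p>m+a. \tag{2.5}$$

We pass from $a$ to $a-1$. The homotopy colimit of $V_{a-1}$ along $t_a$ is zero. So $t_a$ acts locally nilpotently on $\operatorname{Ext}^*(\mathcal F,-)$ of every truncation and every cohomology object of $V_{a-1}$. By (2.4) and (2.5), $t_a$ is injective on $\mathcal H^{m-1}V_{a-1}$, which is therefore zero. It follows that $\tau_{\ge m}$ takes (2.4) to a distinguished triangle. Hence $t_a$ is surjective on $\operatorname{Ext}^p(\mathcal F,\tau_{\ge m}V_{a-1})$ for $p>m+a-1$. These spaces are finite-dimensional by Lemma 2.7 iii), so they vanish.

Thus (2.5) holds for $a=0$. The morphism $J^\rho\to V_0$ of Lemma 2.5 ii) is an isomorphism on $\tau_{<m}$, and hence on $\operatorname{Ext}^*(\mathcal F,\tau_{\ge m}-)$. So $\operatorname{Ext}^*(\mathcal F,\tau_{\ge m}J)$ is concentrated in degree $m$. By Lemma 2.5 ii) again, $\tau_{\ge m}J\cong J^\sigma[-m]$ for some $\sigma\ge0$.

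We show that $\sigma=1$. By (1.2), $\mathcal O_z\otimes LJ$ is concentrated in degree $-n$. The complex $LJ$ is supported at $z$, so it equals its local cohomology. Computing this with Koszul complexes on $e$ parameters shows that $LJ$ lies in degrees $\le e-n=-r$. Hence $\operatorname{Ext}^p(J,\tau_{<m}J)=0$ for $p\le1$, and
$$\operatorname{End}(J)\cong\operatorname{Hom}(J,\tau_{\ge m}J)\cong\operatorname{End}(\tau_{\ge m}J).$$
The composite is a ring isomorphism. Since $J$ is non-zero and indecomposable, $\sigma=1$.

So $m$ is a period at $z$. Propositions 2.14 and 2.13, applied to the triangle (2.3), give a witness at $z$. As $z$ was arbitrary, $\mathcal E$ is $EZ$–periodic, and Theorem 2.9 gives a). $\square$

## 3. Applications

Condition (B) and the bound $\dim Z\le n-2$ remain in force.

**Example 3.1.** Let $\mathcal E$ be $EZ$–spherical in Horja's sense, with $d+k\ge2$. His Postnikov system for $i^*i_*$ shows that $\operatorname{Ext}^*(i_*\mathcal E,\mathcal F_z)=\Bbbk\oplus\Bbbk[-d-k]$. So (A) holds, and $i_*\mathcal E$ is a witness of type $m=d+k-1$.

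By duality, $L\mathcal F_z$ has cohomology $\mathcal O_z$ in degrees $0$ and $-d-k$. Horja's kernel $\mathcal E_L$ is the fibre of the unit $\mathcal O_\Delta\to K(\mathcal O_Z)$. The unit splits on $\mathcal F_z$, so $\mathcal E_L(\mathcal F_z)\cong\mathcal F_z[m]$, and the triangle defining $\mathcal E_L$ has the form (2.3). Section 2.3 therefore recovers Horja's theorem. By Lemma 2.6, his kernel generates $\operatorname{Tw}(\mathcal E)$.

**Example 3.2.** Let $i$ be a regular embedding with normal bundle $\nu$, let $q$ be flat, and let $\mathcal E$ be locally free. Grade the algebra
$$A_z=\bigoplus_{p,c}H^p\big(E_z,\mathcal End(\mathcal E)\otimes\Lambda^c\nu\big)$$
by $p+c$. *If every $A_z$ has the form $\Bbbk[\xi]/\xi^{l+1}$ with $\deg\xi=a\ge2$, then $\operatorname{Tw}(\mathcal E)\cong\mathbb Z$.*

No two degrees occurring in $A_z$ are adjacent. So over a small affine $U\ni z$, the sheaves $R^pq_*(\mathcal End(\mathcal E)\otimes\Lambda^c\nu)$ are free and commute with base change. For the same reason, the local-to-global spectral sequences for $\operatorname{Ext}^*(i_*\mathcal E,i_*\mathcal E)$ and $\operatorname{Ext}^*(i_*\mathcal E,\mathcal F_z)$ degenerate on $X_U$. Thus (A) holds, and $\xi$ lifts to a morphism $i_*\mathcal E[-a]\to i_*\mathcal E$ on $X_U$. By multiplicativity of the spectral sequences, the lift acts on $\operatorname{Ext}^*(i_*\mathcal E,\mathcal F_z)\cong A_z$ with one-dimensional kernel and cokernel. Its cone is a witness.

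Horja's vanishing condition is the case $l=1$. Projective bundles with $\nu=\Omega_{E/Z}$ give the twists of [ADM, AL3]. Here the base and the fibres may be singular, and $\xi$ need not exist globally.

**Example 3.3.** In the local model the last criterion is also necessary. Let $\operatorname{char}\Bbbk=0$, let $E$ and $Z$ be smooth, and let $q$ be flat with $H^0(\mathcal O_{E_z})=\Bbbk$. Take $X$ to be the total space of $\nu$, and $\mathcal E=\mathcal O_E$. *Then $\operatorname{Tw}(\math\mathcal E)$ is non-trivial if and only if every $A_z$ is a truncated polynomial algebra on one generator of degree $\ge2$.*

To see necessity, let $X^z$ be the total space of $\nu|_{E_z}$. The Koszul resolution identifies $R\operatorname{End}_{X^z}(\mathcal O_{E_z})$ with $R\Gamma(E_z,\bigoplus\Lambda^c\nu[-c])$. This algebra is commutative, so it has a minimal Sullivan model $\Lambda W$.

For affine $U$, the category $\mathcal C_U$ is generated by $\mathcal O_E$. Restricting a witness to $X^z$ therefore gives a perfect $\Lambda W$-module that is an extension of $\Bbbk$ by $\Bbbk[-m-1]$, with $m\ge1$. Hence the graded pieces of $\operatorname{Tor}^{\Lambda W}(\Bbbk,\Bbbk)$ have finite, eventually periodic dimensions.

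This Tor is the free graded-commutative algebra on $W[1]$ [FHT]. So $W^1=0$, $W$ is finite-dimensional, and $\dim W^{\rm odd}\le1$. A finitely generated minimal Sullivan algebra with finite-dimensional cohomology has $\dim W^{\rm even}\le\dim W^{\rm odd}$ [FHT, §32]. The model is thus $\Lambda(\xi)$, or $\Lambda(\xi,\eta)$ with $d\eta=\xi^{l+1}$, as claimed.

For a smooth quadric bundle with $\nu=\Omega_{E/Z}$, for instance, a non-trivial twist exists exactly when the quadrics have odd dimension.

**Example 3.4.** Suppose that $Z$ is smooth and that $q$ extends to a smooth morphism $X\to Z$ with connected fibres $\iota:X^z\hookrightarrow X$ of dimension $\ge3$. Let $\mathcal E$ be a flat sheaf with simple fibres $\mathcal S_z$, so that $\mathcal F_z=\iota_*\mathcal S_z$. *Then $\operatorname{Tw}(\mathcal E)$ is non-trivial if and only if $\mathcal E$ is isolated and each $\mathcal S_z$ has a non-trivial twist on $X^z$.*

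Take the $t_a$ to be local coordinates pulled back from $Z$. Then $V$ is the direct image of the corresponding object on $X^z$. The complex $\iota^*\iota_*\mathcal S_z$ is built from objects $\mathcal S_z[j]$ with $j\ge0$. So $\iota_*$ is exact for the t-structures generated by $\mathcal S_z$ and $\mathcal F_z$, and the two sequences of Betti numbers agree. If $\mathcal E$ is isolated, then $\beta_0<\infty$. The object $H=\mathcal H^0J$ on $X^z$ then has finite length, so $\mathcal S_z$ is isolated by Lemma 2.5 iv). Now apply Theorem 2.10 on $X$ and on $X^z$.

For threefold fibres the second condition follows from the first, by Kawamata's theorem [Ka] that $H$ is then a witness. In our terms, (1.2) gives $\operatorname{Ext}^2(H,\mathcal S_z)=0$ and $\operatorname{Ext}^3(H,\mathcal S_z)=\Bbbk$. So $\operatorname{Ext}^1(H,\mathcal S_z)$ is a quotient of $\operatorname{Ext}^1(H,H)=0$, and $\chi(\mathcal S_z,\mathcal S_z)=0$ gives $\operatorname{Hom}(H,\mathcal S_z)=\Bbbk$. Every isolated family in a smooth threefold fibration thus has a non-trivial twist, without any contraction or tilting bundle.

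**Example 3.5.** The word "isolated" cannot be removed from Theorem 2.10. Let $Y=\operatorname{Tot}(\mathcal O_{\mathbb P^1}(-1)^2)\to\mathbb A^1$ be the standard smooth deformation of $T^*\mathbb P^1$, with zero section $C$. Let $X$ be its pull-back along $uv:\mathbb A^2\to\mathbb A^1$. Take $Z=\{uv=0\}$, $E=C\times Z$ and $\mathcal E=\mathcal O_E$.

Adjunction for the flat map $X\to Y$ gives
$$\operatorname{Ext}^*_X(\mathcal O_E,\mathcal F_z)=\operatorname{Ext}^*_Y(\mathcal O_C,\mathcal O_C)=\Bbbk\oplus\Bbbk[-3].$$
So this family over a nodal curve is $EZ$–periodic, and its Betti numbers are bounded.

Now restrict the family to the branch $\{u=0\}$. With the parameter $t_1=u+v$ at the origin, the Betti numbers do not change. But the self-extension $F(\mathcal O_Z/\mathfrak m_0^N)$ of $\mathcal F_0$ has height $N$ relative to this branch. The restricted family is not isolated, and its group of twists is trivial.

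## References

[Add] N. Addington, *New derived symmetries of some hyperkähler varieties*, Algebr. Geom. 3 (2016).

[ADM] N. Addington, W. Donovan, C. Meachan, *Mukai flops and $\mathbb P$-twists*, arXiv:1507.02595.

[AJS] L. Alonso Tarrío, A. Jeremías López, M. J. Souto Salorio, *Construction of t-structures and equivalences of derived categories*, Trans. Amer. Math. Soc. 355 (2003).

[AL1] R. Anno, T. Logvinenko, *Orthogonally spherical objects and spherical fibrations*, arXiv:1011.0707.

[AL2] R. Anno, T. Logvinenko, *Spherical DG-functors*, J. Eur. Math. Soc. 19 (2017).

[AL3] R. Anno, T. Logvinenko, *$\mathbb P^n$-functors*, arXiv:1905.05740.

[Bo] M. Booth, *The derived contraction algebra*, thesis, University of Edinburgh (2019).

[Ca] S. Cautis, *Flops and about: a guide*, in: Derived categories in algebraic geometry, EMS (2012).

[DW1] W. Donovan, M. Wemyss, *Noncommutative deformations and flops*, Duke Math. J. 165 (2016).

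[DW2] W. Donovan, M. Wemyss, *Noncommutative enhancements of contractions*, arXiv:1612.01687.

[FHT] Y. Félix, S. Halperin, J.-C. Thomas, *Rational Homotopy Theory*, Springer (2001); *Rational Homotopy Theory II*, World Scientific (2015).

[Gr] J. Grant, *Derived autoequivalences from periodic algebras*, arXiv:1106.2733.

[GSS] E. Green, N. Snashall, Ø. Solberg, *The Hochschild cohomology ring of a selfinjective algebra of finite representation type*, Proc. Amer. Math. Soc. 131 (2003).

[Ho] R. P. Horja, *Derived category automorphisms from mirror symmetry*, Duke Math. J. 127 (2005).

[HT] D. Huybrechts, R. Thomas, *$\mathbb P$-objects and autoequivalences of derived categories*, arXiv:math/0507040.

[Il] L. Illusie, *Conditions de finitude relatives*, SGA 6, Exposé III.

[Ka] Y. Kawamata, *On multi-pointed non-commutative deformations and Calabi–Yau threefolds*, arXiv:1512.06170.

[KN] B. Keller, P. Nicolás, *Weight structures and simple dg modules for positive dg algebras*, Int. Math. Res. Not. (2013).

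[Se] E. Segal, *All autoequivalences are spherical twists*, arXiv:1603.06717.

[ST] P. Seidel, R. Thomas, *Braid group actions on derived categories of coherent sheaves*, Duke Math. J. 108 (2001).

[To] Y. Toda, *On a certain generalization of spherical twists*, arXiv:math/0603050.

[Zh] H. Zhang, *Spherical sources from derived quotients*, arXiv:2612.10166.
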